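\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathit{id}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Maslov}{Maslov}
\DeclareMathOperator{\Meyer}{Meyer}

\begin{document}

\title{Signatures of colored tangles via Seifert forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a formula of Gambaudo and Ghys, Cimasoni and Conway proved that the additivity defect of the multivariable signature on colored tangles is a Maslov index. Their proof, like the later one of Merz, computes signatures of $4$-manifolds with Wall's non-additivity theorem. We give a short proof that starts from the definition of the signature by generalized Seifert forms and takes place entirely in the $3$-sphere.
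\end{abstract}

\maketitle

\section{Introduction}

Two tangles with matching ends can be closed up separately, or stacked and then closed up. A link invariant gives three values, and it is natural to ask how they are related. For the Levine-Tristram signature of braids, Gambaudo and Ghys~\cite{GG} found the answer
\begin{equation}\label{eq:GG}
\sign_\omega(\widehat{\alpha\beta})-\sign_\omega(\widehat{\alpha})-\sign_\omega(\widehat{\beta})=-\Meyer(\mathcal{B}_\omega(\alpha),\mathcal{B}_\omega(\beta)),
\end{equation}
where $\mathcal{B}_\omega$ is the reduced Burau representation at a suitable root of unity $\omega$.

Cimasoni and Conway~\cite{CC} extended~\eqref{eq:GG} to colored tangles and the multivariable signature, with an isotropic functor $\F_\omega$ in place of $\mathcal{B}_\omega$. Merz~\cite{Merz} then enlarged the set of admissible $\omega$. The result reads as follows, with the notation of Section~\ref{sec:def}.

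\begin{theorem}\label{thm:intro}
Let $\tau_1,\tau_2$ be $\mu$-colored $(c,c)$-tangles. For every $\omega\in(S^1\setminus\{1\})^\mu$ such that $\prod_i\omega_i^{\ell(c)_i}\neq1$,
\[
\sign_\omega(\widehat{\tau_1\tau_2})-\sign_\omega(\widehat{\tau_1})-\sign_\omega(\widehat{\tau_2})=\Maslov(\F_\omega(\overline{\tau}_1),\Delta,\F_\omega(\tau_2)).
\]
\end{theorem}

Both published proofs rest on two substantial results: a four-dimensional interpretation of the signature~\cite{CF,CNT}, and Wall's non-additivity theorem~\cite{Wall}. In~\cite{CC}, five $4$-manifolds are glued together, Wall's theorem is applied repeatedly, and a bounded error is removed by a doubling argument. In~\cite{Merz}, twisted signatures replace those of branched covers. Closely related is the formula of Degtyarev, Florens and Lecuona~\cite[Section 6]{DFL} for the pairwise sums of three tangles with four ends, which also comes from Wall's theorem.

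The purpose of this note is to prove Theorem~\ref{thm:intro} with neither of these two results. We glue $C$-complexes for $\widehat{\tau_1}$ and $\widehat{\tau_2}$ into one for $\widehat{\tau_1\tau_2}$. The defect is then the signature of the generalized Seifert form on the orthogonal complement of the two pieces. A cycle in this complement can be pushed off the $C$-complex and moved onto the sphere separating the tangles. Cutting the resulting $2$-chain in two shows that the Seifert form becomes the form defining the Maslov index. We use only the fact that the signature is well defined~\cite{CF}, together with textbook topology.

Several ingredients have earlier sources. Gambaudo and Ghys glued Seifert surfaces in this way to bound the defect~\cite[Proposition 5.1]{GG04}. Our weighted push-off is the one in the presentation of the Alexander module in~\cite{Cooper,CF}, although we do not need that presentation. Passing to an orthogonal complement is the algebra underlying Wall's theorem. We follow~\cite{DFL} in working on the whole boundary sphere, and~\cite{Viro} in using the twisted acyclicity of circles. Other approaches to signatures of braids and tangles are due to Bourrigan~\cite{Bou}, Palmer~\cite{Pal}, and Bar-Natan and Liu~\cite{BL}. What we believe to be new is the direct passage from the Seifert form to the Maslov index in Section~\ref{sec:proof}.

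\medskip

Section~\ref{sec:def} recalls the definitions and states the theorem in a slightly stronger form. Section~\ref{sec:lem} contains four lemmas, and Section~\ref{sec:proof} the proof. Section~\ref{sec:rel}, on which the proof does not depend, recovers the formulation in terms of the Lagrangian functor.

\section{Definitions and statement of the theorem}\label{sec:def}

We work in the PL category and fix $\omega\in(S^1\setminus\{1\})^\mu$. Chains have complex coefficients, linking numbers are extended bilinearly, and a bar over a chain conjugates its coefficients. Hermitian and skew-Hermitian forms are linear in the first variable. Recall that pulling back a Hermitian form along a surjection preserves its signature.

\subsection{Colored tangles}\label{sub:tangle}

Let $B=D^2\times[0,1]$ with its standard orientation, let $\Sigma=\partial B$, and let $\rho$ be the reflection of $B$ in $D^2\times\{1/2\}$. Fix points $p_1,\dots,p_n$ ($n\ge1$), in this order on a diameter of $D^2$, and a sequence $c\in\{\pm1,\dots,\pm\mu\}^n$. Write $\ell(c)_i$ for the number of entries equal to $i$ minus the number equal to $-i$.

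A \emph{$(c,c)$-tangle} is an oriented proper $1$-submanifold $\tau\subset B$ with ends $(p_j,0)$ and $(p_j,1)$, whose components are colored by $1,\dots,\mu$. At both of these ends, the strand has color $|c_j|$ and points up or down according to the sign of $c_j$. The product $\tau_1\tau_2$ is given by stacking, $\id_c$ consists of vertical segments, and $\overline\tau$ is $\rho(\tau)$ with its strands reversed.

Join the $p_j$ to $\partial D^2$ by segments $r_j$ perpendicular to the diameter, all on the same side. The rectangle $r_j\times[0,1]$ meets $\Sigma$ in an arc $a_j$ from $(p_j,0)$ to $(p_j,1)$. With $a=a_1\cup\dots\cup a_n$, the \emph{closure} of $\tau$ is the colored link $\widehat\tau=\tau\cup a\subset B\subset S^3$.

\subsection{Multivariable signatures}\label{sub:sign}

A \emph{$C$-complex} for a colored link $L$ is a union $S=S_1\cup\dots\cup S_\mu$ of Seifert surfaces for the sublinks of each color, possibly disconnected, with no triple points and meeting only in clasps. Near a clasp, there are coordinates $(u_1,u_2,u_3)$ in which the two surfaces are
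\[
\{u_3=0,\ u_1\le1\}\quad\text{and}\quad\{u_2=0,\ u_1\ge-1\}.
\]
The complex $S$ deformation retracts onto a graph $\Gamma$ that coincides with the $u_1$-axis near each clasp and meets $L$ only at the ends of clasps. For $\eps\in\{\pm1\}^\mu$, the push-off $\iota^\eps$ moves $\Gamma$ into $S^3\setminus S$, to the side $\eps_i$ of each $S_i$. Set
\[
w_\eps=\prod_{i=1}^\mu\frac{1}{1-\omega_i^{\eps_i}},\qquad
h(x,y)=\sum_\eps w_\eps\,\lk(\iota^\eps x,\overline y)\quad\text{for }x,y\in H_1(S).
\]
The matrix of $h$ is the Hermitian matrix $H(\omega)$ of~\cite{CF,CC} divided by $\prod_i|1-\omega_i|^2$. The \emph{multivariable signature} is $\sign_\omega(L)=\sign(h)$. It does not depend on $S$~\cite[Section 2]{CF}.

\subsection{The Maslov index}\label{sub:maslov}

Let $K_0,K_1,K_2$ be isotropic subspaces for a skew-Hermitian form $\langle\ ,\ \rangle$. As in~\cite{CC}, $\Maslov(K_1,K_0,K_2)$ is the signature of the Hermitian form $f$ on $(K_1+K_0)\cap K_2$ given by $f(u,u')=\langle u_0,u'\rangle$, where $u=u_1+u_0$ with $u_k\in K_k$. It is also the signature of the form $g$ on $K_0\cap(K_1+K_2)$ given by
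\begin{equation}\label{eq:g}
g(v,v')=\langle v_1,v'\rangle,\quad\text{where $v=v_1+v_2$ with $v_k\in K_k$.}
\end{equation}
Indeed, the space of pairs $(v_1,v_2)\in K_1\oplus K_2$ with $v=v_1+v_2\in K_0$ maps onto both domains, and isotropy gives $f(v_2,v_2')=\langle v,v_2'\rangle=\langle v_1,v_2'\rangle=g(v,v')$.

\subsection{The isotropic functor}\label{sub:functor}

Let $M$ be $D^2$, $\Sigma$, $B$ or $S^3$, and let $N\subset M$ be the corresponding set of marked points, tangle or link. We denote these marked spaces by $D_c$, $\Sigma_c$, $B_\tau$ and $S^3_L$. Let $\C^\omega$ be the flat Hermitian line bundle on $M\setminus N$ with holonomy $\omega_i$ around the meridians of color $i$. Complex conjugation exchanges $\omega$ and $\overline\omega$ and preserves Maslov indices, so the direction convention for holonomy is immaterial.

Triangulate $(M,N)$. In the chain complex $C^\omega_*$, each simplex not contained in $N$ contributes the line of flat sections over its interior, and the simplices of $N$ are set to zero. Its homology $H^\omega_*$ is the twisted homology of the exterior of $N$, relative to the circle bundle around $N$. This bundle is acyclic because $\omega_i\ne1$, so $H_*^\omega$ is also the absolute twisted homology used in~\cite{Merz}. On a surface, the skew-Hermitian form $\langle\ ,\ \rangle$ on $H_1^\omega$ counts transverse crossings, each weighted by its sign and by the Hermitian product of the two coefficients. One of the two cycles may pass through marked points.

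Suppose that each $\omega_i$ has finite order $k_i$, and let $G=\prod_i\Z/k_i$. Then $C^\omega_*$ is the $\omega$-eigenspace of the chain complex of the $G$-cover of $M$ branched along $N$. Indeed, the lifts of a simplex not in $N$ form a free orbit and contribute one line. The lifts of a simplex of $N$ of color $i$ are fixed by the $i$-th generator of $G$ and contribute nothing. The intersection forms agree up to the positive factor $|G|$, so we recover the spaces used in~\cite{CC}.

Now set
\[
\cH=H_1^\omega(\Sigma_c),\qquad K(\tau)=\ker\big(\cH\to H_1^\omega(B_\tau)\big).
\]
By Poincar\'e duality, the form on $\cH$ is non-degenerate and $K(\tau)$ is isotropic. Since $H_0^\omega(\Sigma_c)$ and $H_2^\omega(\Sigma_c)$ vanish, the Euler characteristic gives $\dim\cH=2n-2$. The bottom and top disks of $\Sigma$ define a form-preserving map
\[
\kappa\colon(-H_1^\omega(D_c))\oplus H_1^\omega(D_c)\to\cH,\qquad(u,u')\mapsto u'_{\mathrm{top}}-u_{\mathrm{bottom}},
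\]
where the first minus sign reverses the form. The \emph{isotropic functor} of~\cite{CC,Merz} is given on tangles by $\F_\omega(\tau)=\kappa^{-1}K(\tau)$. In particular, $\F_\omega(\id_c)$ is the diagonal $\Delta$.

\subsection{Statement of the result}

We prove the following version of Theorem~\ref{thm:intro}, which needs no condition on $\ell(c)$.

\begin{theorem}\label{thm:main}
For all $(c,c)$-tangles $\tau_1,\tau_2$ and all $\omega\in(S^1\setminus\{1\})^\mu$,
\[
\sign_\omega(\widehat{\tau_1\tau_2})-\sign_\omega(\widehat{\tau_1})-\sign_\omega(\widehat{\tau_2})=\Maslov(K(\overline{\tau}_1),K(\id_c),K(\tau_2)).
\]
\end{theorem}

Theorem~\ref{thm:intro} follows at once. If $\prod_i\omega_i^{\ell(c)_i}\neq1$, then the annulus $\partial D^2\times[0,1]$ and its boundary circles are acyclic. By Mayer-Vietoris, $\kappa$ is then an isomorphism, so the two Maslov indices agree.

The main theorem of Cimasoni and Conway~\cite[Theorem 2.18]{CC} is the case where the orders $k_i>1$ of the $\omega_i$ are pairwise coprime, and each $\ell(c)_i$ is non-zero and coprime to $k_i$. In that case $\prod_i\omega_i^{\ell(c)_i}$ has order $k_1\cdots k_\mu>1$, so Theorem~\ref{thm:intro} applies.

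\section{Algebraic and topological lemmas}\label{sec:lem}

\subsection{Orthogonal complements}

The only algebra we need is the following standard fact.

\begin{lemma}\label{lem:alg}
Let $h$ be a Hermitian form, possibly degenerate, on a finite-dimensional space $V$. For every subspace $W$, we have $\sign(h)=\sign(h|_W)+\sign(h|_{W^\perp})$.
\end{lemma}

\begin{proof}
Dividing by the radical $V^\perp$ changes none of the terms, so assume that $h$ is non-degenerate. Then $I=W\cap W^\perp$ is isotropic and $I^\perp=W+W^\perp$. Hence $V$ is the orthogonal sum of a hyperbolic space and of $I^\perp/I=(W/I)\oplus(W^\perp/I)$, and this last sum is orthogonal.
\end{proof}

\subsection{$C$-complexes in the ball}

The next lemma is a relative version of the existence of $C$-complexes~\cite{Cooper,Cim}. We include the argument for completeness.

\begin{lemma}\label{lem:ball}
After an isotopy of $\tau$ fixing $\Sigma$, the link $\tau\cup a$ has a $C$-complex $S\subset B$ with $S\cap\Sigma=a$.
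\end{lemma}

\begin{proof}
Suppose that $S_1,\dots,S_{m-1}$ have been built. By the usual transversality construction, performed relative to $\Sigma$, the sublink of color $m$ has a Seifert surface $F\subset B$ meeting $\Sigma$ only in the arcs $a_j$ of that color. Put $F$ in general position. Choose a spine of $F$ containing these arcs and all points where other strands pierce $F$, missing the triple points and transverse to the double curves. Let $S_m$ be a thin neighborhood of this spine in $F$. The collar $F\setminus S_m$ meets no other strand, so replacing $\partial F$ by $\partial S_m$ is an isotopy of the tangle.

There are now no triple points. The surface $S_m$ meets the earlier ones in clasps, one for each point where an earlier strand pierces it, and in ribbon arcs, each lying in the interior of some $S_i$ with $i<m$. The double arcs on $S_i$ are disjoint and none has both ends on $\partial S_i$, so they separate no component of $S_i$. We can therefore join $\partial S_i\setminus a$ to the midpoint of a ribbon arc by a path in $S_i$ that otherwise avoids all double arcs and strands. Deleting a thin neighborhood of this path from $S_i$ again changes the tangle by an isotopy, and turns the ribbon arc into two clasps. Repeating this removes all ribbon arcs.
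\end{proof}

\subsection{The weighted push-off}

Let $S$ be a $C$-complex for a link $L$, and triangulate $S^3$ with $L$, $S$ and $\Gamma$ as subcomplexes. Cut $S^3$ open along $S$, that is, glue the tetrahedra only along the triangles not in $S$. This gives a compact manifold $Y$ with interior $S^3\setminus S$, and a simplicial map $q\colon Y\to S^3$.

A simplex of $Y$ over $S$ is a simplex of $S$ together with a choice of side. Along a clasp there are four sides. At an end of the clasp there are two, namely those of the surface having this end in its interior, and $\Gamma$ leaves the clasp through that surface. The push-off $\iota^\eps$ is therefore realized by a simplicial section $\Gamma\to Y$ of $q$. We obtain a chain map
\[
\Phi=\sum_\eps w_\eps\,\iota^\eps\colon C_*(\Gamma)\to C_*(Y),\qquad\text{with}\quad h(x,y)=\lk(\Phi x,\overline y)\ \text{ on cycles.}
\]

The holonomy of $\C^\omega$ along a loop is determined by its intersection numbers with the $S_i$. Hence $\C^\omega$ has a flat unit section $s$ over $S^3\setminus S$ whose limit on the positive side of $S_i$ is $\omega_i$ times its limit on the negative side. Define a chain map
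\[
e\colon C_*(Y)\to C_*^\omega(S^3_L)
\]
by sending a simplex $\sigma$ to $q(\sigma)$, with the limit of $s$ from the side of $\sigma$ as coefficient. The result is zero if $q(\sigma)\subset L$.

\begin{lemma}\label{lem:phi}
At the level of chains, $q\,\Phi=\id$ and $e\,\Phi=0$.
\end{lemma}

\begin{proof}
The two equalities come from the identities
\[
\frac1{1-\omega_i}+\frac1{1-\overline\omega_i}=1,\qquad\frac{\omega_i}{1-\omega_i}+\frac1{1-\overline\omega_i}=0.
\]
The first gives $\sum_\eps w_\eps=1$, so $q\Phi=\id$. Next, let $\sigma$ be a simplex of $\Gamma$ not in $L$, and choose $i$ with $\sigma\subset S_i$. Changing $\eps_i$ from $-1$ to $+1$ multiplies $e(\iota^\eps\sigma)$ by $\omega_i$. By the second identity, the terms of $e\Phi\sigma$ cancel in pairs.
\end{proof}

\subsection{The trivial tangle}

Let $\gamma_j\subset\Sigma$ be the boundary of a small disk around $a_j$. These circles span $Z=H_1(\Sigma\setminus a)$. Multiplication by a flat unit section of $\C^\omega$ over $\Sigma\setminus a$ defines a map $Z\to\cH$, which we also denote by $e$.

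\begin{lemma}\label{lem:id}
We have $e(Z)=K(\id_c)$.
\end{lemma}

\begin{proof}
The complement in $B$ of the rectangles $r_j\times[0,1]$ is contractible, contains $\Sigma\setminus a$ and misses $\id_c$. Hence $e(Z)\subset K(\id_c)$. For $j<n$, the segment $[p_j,p_{j+1}]\times\{0\}$ is a cycle in $C^\omega_1(\Sigma_c)$. It crosses $\gamma_j$ and $\gamma_{j+1}$ once each and misses the other circles. So these segments pair with $e(\gamma_1),\dots,e(\gamma_{n-1})$ by an invertible triangular matrix, and $\dim e(Z)\ge n-1$. As $K(\id_c)$ is isotropic in $\cH$, its dimension is at most $n-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Gluing two $C$-complexes}

For $k=1,2$, let $B_k$ be a copy of $B$ containing $\tau_k$ and a $C$-complex $S^{(k)}$ as in Lemma~\ref{lem:ball}. Gluing the two balls by $\rho|_\Sigma$ gives $S^3$, in which $\tau_1\cup\tau_2$ is the link $L=\widehat{\tau_1\tau_2}$. Since $\rho$ maps each $a_j$ to itself and reverses it, $S=S^{(1)}\cup_aS^{(2)}$ is a $C$-complex for $L$. We use the maps $q$, $\Phi$ and $e$ of this $C$-complex, with $\Sigma$ and the $\gamma_j$ included in the triangulation.

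Identify $\Sigma$ with $\partial B_2$, orientation included. The reflection $\rho\colon B\to B_1$ extends the gluing map and carries $\overline\tau_1$ to $\tau_1$, preserving meridians. So the classes of $\cH$ that bound in $B_1$ and in $B_2$ form, respectively, the subspaces
\[
K_1=K(\overline\tau_1)\quad\text{and}\quad K_2=K(\tau_2).
\]
We also write $K_0=K(\id_c)$, which equals $e(Z)$ by Lemma~\ref{lem:id}.

By Mayer-Vietoris, $W=H_1(S^{(1)})\oplus H_1(S^{(2)})$ is the subspace of $V=H_1(S)$ formed by the classes that cross each $a_j$ algebraically zero times. This crossing number is, up to sign, the linking number with $\gamma_j$. Thus
\begin{equation}\label{eq:W}
W=\{y\in V\mid\lk(y,\overline z)=0\text{ for all }z\in Z\}.
\end{equation}
Cycles in the interiors of different balls do not link, so $h|_W$ is the orthogonal sum of the forms of $S^{(1)}$ and $S^{(2)}$. By Lemma~\ref{lem:alg},
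\begin{equation}\label{eq:defect}
\sign_\omega(\widehat{\tau_1\tau_2})-\sign_\omega(\widehat{\tau_1})-\sign_\omega(\widehat{\tau_2})=\sign(h|_{W^\perp}).
\end{equation}

\subsection{Moving cycles onto the sphere}

Let $E$ be the space of pairs $(x,z)\in V\oplus Z$ such that
\begin{equation}\label{eq:E}
h(y,x)=\lk(y,\overline z)\quad\text{for all }y\in V.
\end{equation}
Since $h$ is Hermitian, $h(y,x)=\lk(y,\overline{\Phi x})$. By Alexander duality, \eqref{eq:E} therefore means that $\Phi x$ and $z$ are homologous in $Y$.

\begin{proposition}\label{prop:key}
If $(x,z)\in E$, then $e(z)=v_1+v_2$ for some $v_1\in K_1$ and $v_2\in K_2$ such that
\[
\langle v_1,e(z')\rangle=\lk(x,\overline{z'})\quad\text{for all }z'\in Z.
\]
\end{proposition}

\begin{proof}
Represent $x$ by a cycle on $\Gamma$ and $z$ by a combination of the $\gamma_j$, and choose a $2$-chain $Q$ in $Y$ with $\partial Q=z-\Phi x$. Write $x=x_1+x_2$ and $Q=Q_1+Q_2$, with $x_k$ and $Q_k$ lying over $B_k$. Set
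\[
b_k=\partial Q_k+\Phi x_k.
\]
The chain $b_k$ lies over $B_k$, and $b_1+b_2=z$ lies over $\Sigma$. Hence $b_1$ and $b_2$ both lie over $\Sigma$. By Lemma~\ref{lem:phi},
\[
e(b_k)=\partial\,e(Q_k)\quad\text{and}\quad\partial\,q(b_1)=\partial x_1.
\]
The first equality shows that $e(b_k)$ is a cycle on $\Sigma_c$ whose class $v_k$ belongs to $K_k$. Clearly $v_1+v_2=e(z)$.

Now represent $z'$ by a cycle in $\Sigma\setminus a$ transverse to $q(b_1)$. On $\Sigma\setminus a$, the twisted chains $e(b_1)$ and $e(z')$ are the ordinary chains $q(b_1)$ and $z'$ multiplied by the same unit section $s$. So $\langle v_1,e(z')\rangle$ is the ordinary intersection number $q(b_1)\cdot\overline{z'}$. Write $\overline{z'}=\partial U$ for a $2$-chain $U$ in $\Sigma$, and view $U$ as a locally constant function off $z'$. A path leaving a region crosses its boundary positively, so
\[
q(b_1)\cdot\partial U=-U(\partial x_1)=U(\partial x_2).
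\]
The $0$-chain $\partial x_2$ records the signed crossings of $x$ with $\Sigma=\partial B_2$. Thus $U(\partial x_2)$ is the intersection number of $x$ with $U$ in $S^3$, which is $\lk(x,\overline{z'})$.
\end{proof}

\subsection{End of the proof}

By Proposition~\ref{prop:key} and~\eqref{eq:W}, we have linear maps
\[
W^\perp\longleftarrow E\longrightarrow K_0\cap(K_1+K_2),\qquad x\leftarrow(x,z)\mapsto e(z).
\]
We claim that both are onto.

If $x\in W^\perp$, the functional $h(\,\cdot\,,x)$ vanishes on $W$. By~\eqref{eq:W}, it equals $\lk(\,\cdot\,,\overline z)$ for some $z\in Z$. So the first map is onto.

For the second, let $z\in Z$ satisfy $e(z)\in K_1+K_2$, and let $y$ be in the radical of $h$. Then $(y,0)\in E$, so Proposition~\ref{prop:key} gives a class $v_1=-v_2\in K_1\cap K_2$ with $\lk(y,\overline z)=\langle v_1,e(z)\rangle$. This number is zero because $K_1$ and $K_2$ are isotropic. The functional $\lk(\,\cdot\,,\overline z)$ thus vanishes on the radical of $h$, and so equals $h(\,\cdot\,,x)$ for some $x\in V$. Since $K_0=e(Z)$, the claim follows.

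Finally, for $(x,z)$ and $(x',z')$ in $E$, equation~\eqref{eq:g}, Proposition~\ref{prop:key} and equation~\eqref{eq:E} give
\[
g(e(z),e(z'))=\langle v_1,e(z')\rangle=\lk(x,\overline{z'})=h(x,x').
\]
So $h|_{W^\perp}$ and $g$ pull back, along surjections, to the same form on $E$. Therefore
\[
\sign(h|_{W^\perp})=\sign(g)=\Maslov(K_1,K_0,K_2),
\]
and Theorem~\ref{thm:main} follows from~\eqref{eq:defect}.\qed

\section{Comparison with the Lagrangian functor}\label{sec:rel}

The introduction of~\cite{CC} phrases the theorem on an open dense subset of the torus, using the Lagrangian functor $\F$ of~\cite{CT}. To recall it, let $\Lambda=\Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$, and let $\widetilde D_c$ and $\widetilde X_\tau$ be the $\Z^\mu$-covers of the punctured disk and of the tangle exterior. Then $\F(\tau)$ is the saturation of the kernel of the $\Lambda$-linear map
\[
j_\tau\colon H_1(\widetilde D_c;\Z)\oplus H_1(\widetilde D_c;\Z)\to H_1(\widetilde X_\tau;\Z),\qquad(u,u')\mapsto u'_{\mathrm{top}}-u_{\mathrm{bottom}}.
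\]

\begin{corollary}
Let $\tau_1,\tau_2$ be $(c,c)$-tangles with $\ell(c)\neq0$. For $\omega$ in an open dense subset of $\T^\mu=(S^1)^\mu$, the formula of Theorem~\ref{thm:intro} holds with $\F_\omega$ replaced by the evaluation of $\F$ at $t=\omega$.
\end{corollary}

\begin{proof}
Let $\tau$ be $\overline\tau_1$ or $\tau_2$. Over the fraction field of $\Lambda$, the cellular complexes of the two covers split as sums of their homology and of contractible complexes, and $j_\tau$ has a diagonal matrix with entries $0$ and $1$. Only finitely many denominators occur, so the same holds over $\Lambda[1/p]$ for some $p\neq0$. Over this ring the kernel of $j_\tau$ is saturated, and the normal forms survive evaluation wherever $p(\omega)\neq0$. For such $\omega\in(S^1\setminus\{1\})^\mu$, the evaluation of $\F(\tau)$ is therefore $\F_\omega(\tau)$. The equivariant intersection form evaluates to $\langle\ ,\ \rangle$, as both count the same weighted crossings. The excluded $\omega$ lie in the zero sets of finitely many non-zero Laurent polynomials, which are closed and nowhere dense in $\T^\mu$.
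\end{proof}

\end{document}
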